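# A short proof that half-integral TSP solutions round below 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Lee, Li, Mucha, Newman and Sarkar proved that every half-integral point $x$ of the subtour polytope can be rounded to a tour of expected cost at most $1.49842\,c(x)$. We give a short proof, with the better factor $1.49762$. Before sampling a spanning tree, we move its marginals from $1/2$ to $2/3$ and $1/3$, alternately along an Euler tour. The parity estimates then follow from one inequality, proved with the matrix-tree theorem and AM–GM.

## 1. Introduction

Let $V$ be a set of $n\ge3$ vertices with edge costs $c\ge0$. The *subtour polytope* consists of the vectors $x\ge 0$ with $x(\delta(v))=2$ for all $v\in V$ and $x(\delta(X))\ge2$ for all $\emptyset\ne X\subsetneq V$. A *tour* is a connected spanning multigraph with all degrees even. For metric costs it can be shortcut to a Hamiltonian cycle.

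**Theorem.** *There is a randomized polynomial-time algorithm that, given any half-integral point $x$ of the subtour polytope, returns a tour of expected cost at most $1.49762\,c(x)$.*

### Previous results

Wolsey [12] proved the factor $3/2$ for every feasible $x$. The bounds for half-integral points are as follows.

| Source | Factor | Stated for |
|---|---|---|
| Karlin, Klein, Oveis Gharan [7] | 1.49993 | any half-integral $x$ |
| Gupta et al. [3] | 1.49842 | any half-integral $x$ |
| Klein, Taziki [9] | 1.49776 | half-integral LP optima |
| This paper | 1.49762 | any half-integral $x$ |

The bound of [9] is the best previous one (see [6]). For the subclass of cycle cut instances, $4/3$ is known [5].

The proof in [3] mixes two tree samplers, adds a third for $K_5$, and modifies the first two on graphs of odd order. It then distributes charges by a flow argument. The proof in [9] uses LP duality and polynomial capacity, and its authors note that it is not simpler than [7]. The proof in [7] must deal with "bad" edges on which nothing is saved. All three use correlation inequalities for strongly Rayleigh measures and Hoeffding's extremal theorem.

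### What is new

To save on an edge $uv$ in the parity correction, one wants both $u$ and $v$ to have even degree in the random tree. Then the six edges leaving $\{u,v\}$ must contain an even number of tree edges. With marginals $1/2$ this number has mean $3$, and it may be odd almost surely.

After our perturbation, the mean is $3\pm\frac13$, while each degree still has mean $2$. A count whose mean is far from every odd integer cannot be almost always odd (Lemma 3). This gives a good probability of saving on **every** edge (Lemma 4).

The perturbation and this argument are the new ingredients. They remove the need for matroid intersection, the odd-order and $K_5$ cases, bad edges, flows, duality, and the theory of strongly Rayleigh measures.

### What is borrowed

- Rounding with maximum-entropy trees comes from [1, 10].
- The hierarchy, the events $A_e$, and the reduce-and-repair argument of Section 5 follow [7]. We prove everything we need about them.
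- Haddadan and Newman [4] perturbed the marginals along a perfect matching, and [3] combined this with maximum-entropy trees.
- Colouring an Euler tour alternately goes back to Petersen [11].
- Identity (3) below was used in [8] to compute parity probabilities. The product formula (2) is standard.

### Tools and conventions

Besides the matrix-tree theorem, we use two standard results.

**(A) Edmonds–Johnson [2].** Let $T$ be an edge set of a graph with costs $c\ge0$. Suppose $z\ge0$ satisfies $z(C)\ge1$ for every cut $C$ with $|T\cap C|$ odd. Then a cheapest edge set $J$ with the same odd-degree vertices as $T$ has $c(J)\le c(z)$. It can be found in polynomial time.

**(B) Asadpour et al. [1].** Let $y>0$ lie in the spanning tree polytope of a graph. That is, $y(E[X])\le|X|-1$ for all nonempty vertex sets $X$, with equality for the whole vertex set. For $\epsilon>0$ one can compute weights $\lambda>0$ such that the *weighted random spanning tree*, with $\Pr[T]\propto\prod_{e\in T}\lambda_e$, satisfies $\Pr[e\in T]\le(1+\epsilon)y_e$ for all $e$. Computing $\lambda$ and sampling $T$ take time polynomial in the size of the graph, $\log(1/\min_e y_e)$ and $1/\epsilon$.

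Fix $\eta=10^{-5}$. We apply (B) with $\epsilon=\eta/n$ to graphs with at most $n$ vertices. The marginals have the same sum as $y$, so $|\Pr[e\in T]-y_e|\le\eta$ for all $e$.

Let $G=(V,E)$ contain $2x_e$ copies of each edge $e$. Then $G$ is 4-regular and 4-edge-connected, and $c(E)=2c(x)$. All cuts have even size, so each has either four or at least six edges.

## 2. The four-edge cuts

Write $d(X)=|\delta(X)|$, and let $d(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$. Call $X$ *tight* if $d(X)=4$. Two sets $X,Y$ *cross* if the four *corners* $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. We use two familiar facts.

**(T1)** If a tight set is partitioned into nonempty sets $X,Y$, then $d(X,Y)\ge2$, with equality when both are tight. Indeed, $2d(X,Y)=d(X)+d(Y)-4$.

**(T2)** If tight sets $X,Y$ cross, then all four corners are tight and no edge joins opposite corners. To see this, apply
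$$d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2d(X\setminus Y,\,Y\setminus X)$$
to $X,Y$ and to $X,V\setminus Y$.

A *ring* on a tight set $S$ is a partition $S_1,\dots,S_k$ of $S$, with $k\ge2$, such that contracting $S_0=V\setminus S,S_1,\dots,S_k$ gives a cycle in this order with every edge doubled. Indices are taken modulo $k+1$. By (T1), any partition of $S$ into two tight sets is a ring.

A ring is *maximal* if none of $S_1,\dots,S_k$ can be split in two to give a longer ring. By (T1), a maximal ring has the following property.

**(M)** If $S_i$, $i\ge1$, is partitioned into two tight sets, then the two edges from $S_{i-1}$ end in different sets. So do the two edges from $S_{i+1}$.

**The hierarchy.** Fix a root $\rho\in V$. We build a tree of tight sets, called *nodes*, starting from the top node $V\setminus\{\rho\}$. Singletons are leaves. Every other node $S$ has one of two types.

- If $S$ can be partitioned into two tight sets, it is a *cycle node*. Its children are the parts of a maximal ring. The two parallel pairs of the ring that form $\delta(S)$ are its *ends* $L$ and $R$. The other parallel pairs are *twin pairs*. The *cuts of $S$* are the unions of two pairs of the ring, except $L\cup R$.
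- Otherwise $S$ is a *degree node*. Its children are its maximal tight proper subsets. The *cuts of $S$* are the cuts $\delta(U)$ around its children $U$.

The children of a degree node $S$ cover it, because singletons are tight. They are also disjoint. If children $X\ne Y$ met, they would cross, so (T2) and maximality would give $X\cup Y=S$. Then $X$ and $Y\setminus X$ would partition $S$ into two tight sets.

A node *owns* the edges joining two different children. Every edge outside $\delta(\rho)$ has exactly one owner. We also split $\delta(\rho)$ into two twin pairs. If the top node is a cycle node, we put one edge from each of its ends into each of these pairs.

Edges in twin pairs are *cycle edges*. All other edges are owned by degree nodes and are *degree edges*. The construction takes polynomial time, since all four-edge cuts can be listed.

**Lemma 1.**

(a) *In a degree node $S$, any union $X$ of at least two but not all children has $d(X)\ge6$. Two children are joined by at most one edge, and each child meets at most one edge of $\delta(S)$.*

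(b) *A cycle node $S$ with ends $L,R$ satisfies one of the following:*

- *(i) its parent is a degree node, which owns at least three edges of $\delta(S)$;*
- *(ii) there are twins $g\in L$ and $g'\in R$, and either the parent of $S$ owns them or $S$ is the top node.*

*In particular, neither end is a twin pair.*

(c) *Every four-edge cut other than $\delta(\rho)$ is a cut of some node.*

*Proof.* (a) The first claim holds by maximality of the children. There are at least three children, so any two of them satisfy $8-2d(U,W)=d(U\cup W)\ge6$. If a child $U$ meets $j$ edges of $\delta(S)$, then $d(S\setminus U)=8-2j$. Since $S\setminus U$ is not tight, $j\le1$.

(b) If the parent is a degree node, (a) gives (i). The top node satisfies (ii) by construction. If the parent is a cycle node, then $\delta(S)$ contains one of the parent's twin pairs. Partition $S$ into its first child and the rest. Property (M) of the parent's ring now gives (ii).

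(c) Write the cut as $\delta(X)$ with $\rho\notin X$. Let $S$ be a minimal node strictly containing $X$. If $S$ is a degree node, then $X$ lies in a child, and equals it by minimality.

Let $S$ be a cycle node, and suppose $X$ crosses a child $S_i$. By (T1), each of $S_{i-1},S_i,S_{i+1}$ that is split by $X$ contains at least two edges of $\delta(X)$. As $d(X)=4$, one neighbour of $S_i$ lies entirely inside or entirely outside $X$. By (T2), its two edges to $S_i$ end in the same one of the tight sets $S_i\cap X$ and $S_i\setminus X$. This contradicts (M).

So $X$ crosses no child, and by minimality of $S$ it is a union of children. Hence $\delta(X)$ consists of two pairs of the ring. These are not the two ends, since $X\neq S$. ∎

## 3. The algorithm

For a degree node $S$, let $H_S$ be the 4-regular graph obtained by contracting each child and contracting $V\setminus S$ to a vertex $o$. The graph $H_S-o$ consists of the edges owned by $S$. It is connected by (T1).

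**Lemma 2.** *One can efficiently sample a red/blue colouring of the edges of $H_S$ such that:*

1. *every vertex meets two edges of each colour;*
2. *every edge is red with probability $1/2$;*
3. *any two edges at $o$ have different colours with probability at least $1/2$.*

*Proof.* Split the edges at $o$ into two pairs, and accordingly split $o$ into two vertices of degree two. The resulting graph is connected and Eulerian, and has an even number $2|V(H_S)|$ of edges. Colour them alternately along an Euler tour. This colouring has property 1, and each of the two pairs receives both colours.

Now repeat the construction, taking as pairs the two red edges at $o$ and the two blue edges at $o$. Any two edges at $o$ differ in at least one of the two colourings. Choose one of the two uniformly, and swap red and blue with probability $1/2$. ∎

Given the colouring, let $y^S$ be $2/3$ on red edges and $1/3$ on blue edges. Every vertex of $H_S$ has $y^S$-degree $2$. So for a nonempty set $X$ of vertices of $H_S-o$,
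$$y^S(E[X])=|X|-\tfrac12\,y^S(\delta(X)).$$
Here $y^S(\delta(X))=2$ if $X$ is one vertex or all of $H_S-o$. Otherwise $y^S(\delta(X))\ge6\cdot\frac13=2$ by Lemma 1(a). Thus $y^S$ restricts to a point of the spanning tree polytope of $H_S-o$.

**Algorithm.** Make the following choices independently for different degree nodes and twin pairs.

1. For each degree node $S$, sample a colouring by Lemma 2. Then sample a weighted random spanning tree of $H_S-o$ by applying (B) to $y^S$.
2. From each twin pair, choose one edge by a fair coin.

Let $T$ be the set of all chosen edges. Return $T$ together with a cheapest edge set $J$ having the same odd-degree vertices as $T$.

By induction up the hierarchy, $T$ contains a spanning tree of every node. It also has exactly two edges at $\rho$. So the output is a tour.

Put $y_e=y^S_e$ if $e$ is a degree edge owned by $S$, and $y_e=1/2$ if $e$ is a cycle edge. The values of $y^S$ on $\delta(S)$ are only bookkeeping, and need not agree with $y$. Given all the colourings, $\Pr[e\in T]$ is within $\eta$ of $y_e$. Averaging over the colourings gives
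$$\bigl|\Pr[e\in T]-\tfrac12\bigr|\le\eta. \tag{1}$$

## 4. Parities

For an edge set $F$, put $\sigma(F)=(-1)^{|T\cap F|}$. Call $F$ *even* or *odd* according to the parity of $|T\cap F|$. For $m\ge2$ and $0\le\theta\le1$, define
$$B(m,\theta)=\Bigl(1-\frac{2\theta}{m}+2\eta\Bigr)^m .$$

**Lemma 3.** *Condition on all the colourings, and let $F$ be a set of $m$ edges.*

- *If $y(F)$ is at distance at least $\theta$ from every even integer, then $\mathbb E\,\sigma(F)\le B(m,\theta)$.*
- *If $y(F)$ is at distance at least $\theta$ from every odd integer, then $\mathbb E\,\sigma(F)\ge-B(m,\theta)$.*

*Proof.* We first show that there are $q_1,\dots,q_m\in[0,1]$ with
$$\mathbb E\,\sigma(F)=\prod_{i=1}^m(1-2q_i),\qquad \sum_{i=1}^m q_i=\mathbb E\,|T\cap F|. \tag{2}$$
Given the colourings, $T$ is a union of independent weighted random spanning trees on disjoint edge sets. (A twin pair counts as a two-vertex graph.) So it suffices to prove (2) for one such tree.

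Let $\Lambda$ and $\Lambda_F$ be the weighted Laplacians of the whole graph and of $F$, with the row and column of one fixed vertex deleted. The matrix-tree theorem, applied with the weights on $F$ negated, gives
$$\mathbb E\,\sigma(F)=\frac{\det(\Lambda-2\Lambda_F)}{\det\Lambda}=\det(I-2Q_F),\qquad Q_F=\Lambda^{-1/2}\Lambda_F\Lambda^{-1/2}.$$
We have $0\preceq Q_F\preceq I$ and $\operatorname{rank}Q_F\le|F|$. For a single edge the formula says $\operatorname{tr}Q_{\{e\}}=\Pr[e\in T]$, so $\operatorname{tr}Q_F=\mathbb E|T\cap F|$ by linearity. The nonzero eigenvalues of $Q_F$, padded with zeros, therefore satisfy (2).

Now round each $q_i$ to a nearest integer $n_i\in\{0,1\}$. Put $N=\sum n_i$ and $\theta_i=|q_i-n_i|\le\frac12$. Then
$$\mathbb E\,\sigma(F)=(-1)^N\prod_i(1-2\theta_i),\qquad \sum_i\theta_i\ge|y(F)-N|-m\eta .$$
The first claim is trivial if $N$ is odd, and the second is trivial if $N$ is even. In the remaining cases $\sum\theta_i\ge\theta-m\eta$, and AM–GM bounds the product by $B(m,\theta)$. ∎

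We need five values:
$$B(2,\tfrac23)<0.112,\quad B(4,1)<0.07,\quad B(4,\tfrac23)<0.2,\quad B(4,\tfrac13)<0.49,\quad B(6,\tfrac13)<0.5 .$$
In particular, any set $F$ of two edges has $y(F)\in[\frac23,\frac43]$, and hence $\mathbb E\,\sigma(F)<0.112$.

Define an event $A_e$ for each edge $e$.

- If $e$ is owned by a degree node and joins children $U,W$, then $A_e$ says that $\delta(U)$ and $\delta(W)$ are both even.
- If $e$ is owned by a cycle node, then $A_e$ says that both ends of that node are odd.
- If $e\in\delta(\rho)$, then $A_e$ always holds.

Twin pairs are always odd, so these events have the following property.

**(E)** If $S$ owns $e$ and $A_e$ holds, then every cut of $S$ containing $e$ is even.

**Lemma 4.** *We have $\Pr[A_e]\ge0.144$ for cycle edges and $\Pr[A_e]\ge1/16$ for degree edges.*

*Proof.* Expanding $(1\pm\sigma(F))(1\pm\sigma(F'))$ gives
$$4\Pr[F,F'\text{ both even, resp. both odd}]=1\pm\mathbb E\sigma(F)\pm\mathbb E\sigma(F')+\mathbb E\sigma(F\triangle F'). \tag{3}$$

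*Cycle edges.* Edges at $\rho$ are trivial, so let the cycle node $S$ own $e$. We claim that $y(\delta(S))\in[\frac53,\frac73]$.

In case (i) of Lemma 1(b), the parent $S'$ has $y^{S'}(\delta(S))=2$, and $y$ differs from $y^{S'}$ on at most one edge of $\delta(S)$, by at most $\frac13$. In case (ii), the twins contribute $1$, and the other two edges contribute between $\frac23$ and $\frac43$. This proves the claim.

Applying (3) and Lemma 3 to the ends of $S$ gives
$$4\Pr[A_e]\ge1-2(0.112)-0.2=0.576 .$$

*Degree edges.* Let $e$ join children $U,W$ of the degree node $S$. By Lemma 1(a), the set $D=\delta(U)\triangle\delta(W)$ has six edges. Moreover,
$$y^S(D)=4-2y_e\in\{\tfrac83,\tfrac{10}3\}.$$
By (3),
$$4\Pr[A_e]=1+\mathbb E\sigma(\delta(U))+\mathbb E\sigma(\delta(W))+\mathbb E\sigma(D).$$

The choice of $T$ on the edges owned by $S$ is independent of $T\cap\delta(S)$. So by (1), a set $F$ consisting of edges owned by $S$ and exactly one edge of $\delta(S)$ has $|\mathbb E\sigma(F)|\le2\eta$. Each of $U,W$ meets at most one edge of $\delta(S)$, which leaves three cases.

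*Neither meets $\delta(S)$.* Then $y(\delta(U))=y(\delta(W))=2$ and $y(D)=3\pm\frac13$. Lemma 3 gives $4\Pr[A_e]\ge1-2(0.07)-0.5>\frac14$.

*Exactly one does, say $U$.* The terms for $\delta(U)$ and $D$ are each at least $-2\eta$. So $4\Pr[A_e]\ge1-0.07-4\eta>\frac14$.

*Both do, in edges $g$ and $h$.* Let $F=D\setminus\{g,h\}$, a set of four edges owned by $S$. With probability at least $\frac12$, the colouring of $H_S$ gives $g$ and $h$ different colours. In that event $y(F)=y^S(D)-1=2\pm\frac13$. By Lemma 3,
$$\mathbb E\sigma(F)\le\tfrac12+\tfrac12(0.49)=0.745.$$
By independence, $\mathbb E\sigma(D)=\mathbb E\sigma(F)\cdot\mathbb E\sigma(\{g,h\})$. Both factors lie in $[-1,0.745]$, so their product is at least $-0.745$. Hence $4\Pr[A_e]\ge1-4\eta-0.745>\frac14$. ∎

## 5. The parity correction

We construct a vector $z$ for (A). It is used only in the analysis. We start from $1/4$ on every edge, reduce $e$ when $A_e$ holds, and repair the odd four-edge cuts.

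Let $a=0.0052$ and $b=0.012$. Put $\alpha_e=a$ for degree edges and $\alpha_e=b$ for cycle edges. The *reduction* of $e$ is
$$r_e=\alpha_e\,\frac{\mathbf 1[A_e]}{\Pr[A_e]} .$$
Then $\mathbb E\,r_e=\alpha_e$, and $r_e\le1/12$ by Lemma 4. Twins have equal reductions.

The *deficit* of a cut $C$ of a node $S$ is
$$\Delta(C)=\sum_{g\in C\cap\delta(S)}r_g\,\mathbf 1[C\text{ odd}].$$
The remaining edges of $C$ are owned by $S$, and they share the repair equally. That is, for $e$ owned by $S$ we put
$$t_e=\max\Bigl\{\frac{\Delta(C)}{|C\setminus\delta(S)|}\;:\;C\text{ is a cut of }S\text{ containing }e\Bigr\}.$$
Put $t_e=0$ for $e\in\delta(\rho)$. Finally, let
$$z_e=\tfrac14-r_e+t_e .$$

**Lemma 5.** *We have $z\ge0$, and $z(C)\ge1$ for every odd cut $C$.*

*Proof.* Every $z_e$ is at least $1/6$, which handles cuts with six or more edges. The cut $\delta(\rho)$ is even. So by Lemma 1(c), an odd four-edge cut $C$ is a cut of some node $S$.

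By (E), the edges of $C$ owned by $S$ are not reduced, so $r(C)=\Delta(C)$. By the definition of $t$, we have $t(C)\ge\Delta(C)$. Hence $z(C)\ge1$. ∎

**Lemma 6.** *For every edge $e$, we have $\mathbb E\,z_e\le\frac14-0.0012$.*

*Proof.* We must show that $\mathbb E\,t_e\le\alpha_e-0.0012$. This is clear for edges at $\rho$, so let $S$ own $e$. For a cut $C$ of $S$ and an edge $g\in C\cap\delta(S)$, we claim that
$$\mathbb E\bigl[r_g\mathbf 1[C\text{ odd}]\bigr]\le\begin{cases}a&\text{if $g$ is a degree edge,}\\ b/2&\text{if $g$ is a cycle edge.}\end{cases} \tag{4}$$

The first bound follows from $\mathbb E\,r_g=a$. For the second, note that $C\cap\delta(S)$ is a single edge or an end of $S$. By Lemma 1(b) it does not contain the twin of $g$. That twin is not owned by $S$ either, so it is not in $C$. Flipping the coin of this twin pair therefore changes the parity of $C$. It does not change $r_g$, because $A_g$ does not depend on that coin. This proves (4).

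Since $a<b/2$, each term of a deficit has expectation at most $b/2$.

*$S$ is a degree node.* The edge $e$ lies in two cuts of $S$. Each has at most one edge in $\delta(S)$ and at least three edges owned by $S$. Thus
$$\mathbb E\,t_e\le2\cdot\tfrac13\cdot\tfrac b2=0.004=a-0.0012 .$$

*$S$ is a cycle node.* Let $P$ be the twin pair containing $e$. Then
$$t_e=\tfrac12\max\{\Delta(L\cup P),\,\Delta(R\cup P)\}.$$
These two deficits have four terms in total, one for each edge of $\delta(S)$.

In case (i) of Lemma 1(b), at least three terms come from degree edges. So
$$\mathbb E\,t_e\le\tfrac12\bigl(3a+\tfrac b2\bigr)=0.0108=b-0.0012 .$$

In case (ii), the terms of the twins $g\in L$ and $g'\in R$ are equal. Indeed, $r_g=r_{g'}$. If this value is positive, then $\delta(S)=L\cup R$ is even, either by (E) for the parent or because it is $\delta(\rho)$. Then $L\cup P$ and $R\cup P$ have the same parity. The maximum counts this common term only once, so
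$$\mathbb E\,t_e\le\tfrac12\cdot3\cdot\tfrac b2=0.009<b-0.0012 .\qquad∎$$

**Proof of the Theorem.** By (A) and Lemma 5, $c(J)\le c(z)$. By (1) and Lemma 6,
$$\mathbb E\,[c(T)+c(J)]\le\bigl(\tfrac12+\eta+\tfrac14-0.0012\bigr)\,c(E)=0.74881\cdot2c(x)=1.49762\,c(x).\qquad∎$$

**Remark.** The bound $(1.5-0.00158)\,c(x)$ of [3] can also be met with certainty. By Markov's inequality, one run meets it with probability at least $1-1.49762/1.49842>1/2000$. Repeating until it is met takes expected polynomial time.
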